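\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\rep}{\mathbf{Rep}}
\newcommand{\Md}{\text{-}\mathbf{Mod}}
\newcommand{\db}{\bar{\delta}}
\newcommand{\tb}{\bar{\tau}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thi}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

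\title[Generic representations in nondescribing characteristic]
{An elementary proof of the structure theorem for generic
representations in nondescribing characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18A25, 18E05, 18E35}
\keywords{Functor categories, additive categories, projective
generators, quotient categories}

\begin{document}

\begin{abstract}
Let $\A$ be an additive category whose groups of morphisms have finite
order invertible in a field $k$. Djament and Gaujal filtered the
category of functors from $\A$ to $k$-vector spaces and identified
each layer with a product of categories of representations of finite
groups. We give a short proof of their theorem, including the formulas
for the section and co-section functors, over an arbitrary field. It
rests on explicit projective generators and involves no extension
groups.
\end{abstract}

\maketitle

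\section*{Introduction}

\paragraph*{\textbf{Notation}}
We fix a field $k$, an algebraic closure $\bar k$, and an essentially
small additive category $\A$ which is \emph{$k$-trivial}: each group
$\A(x,y)$ has finite order, invertible in $k$. The vector space with
basis a set $X$ is $k[X]$, and its basis vectors are written $[x]$. We
write $\F=\F(\A;k)$ for the category of all functors from $\A$ to
$k$-vector spaces, and $\rep(\A)$ for the category of additive functors
from $\A$ to abelian groups.

\smallskip
\paragraph*{\textbf{Prelude: polynomial functors}}
Polynomial functors of degree at most $d$ on an additive category have
evident projective generators: take the group algebras of the
representable functors and divide by the $(d+1)$-st power of the
augmentation ideal. The layers of the polynomial filtration, described
by Pirashvili \cite{Pir}, can be found by comparing these generators in
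degrees $d$ and $d-1$. On a $k$-trivial category the augmentation ideals
are idempotent and all polynomial functors are constant. We shall see
that the same plan nevertheless works, with other ideals.

\smallskip
\paragraph*{\textbf{Precedents and inspirations}}
When $\A$ consists of the finite-dimensional vector spaces over a finite
field $\mathbb F$ of order invertible in $k$, Kuhn \cite{Ku} deduced from
a theorem of Kov\'acs \cite{Kov} that $\F$ is the product of the
categories $k[\GL_n(\mathbb F)]\Md$. This case has since been revisited
in \cite{Ste,HSZ,Li}.

For general $\A$, Djament and Gaujal \cite{DG} used the parabolic
difference functors of Nagpal \cite{Nag} to define subcategories
$0=\F_{-1}\subset\F_0\subset\F_1\subset\cdots$ of $\F$. Their main result
is the following.

\begin{thi}[Djament--Gaujal]\label{th-intro}
For every $d\ge0$ there is an equivalence
\[
\F_d/\F_{d-1}\simeq\prod_A k[\Aut(A)]\Md,
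\]
where $A$ runs over the objects of length $d$ of $\rep(\A)$, up to
isomorphism.
\end{thi}

The complete statement \cite[\S9.2]{DG}, which is Theorem~\ref{th-main}
below, also specifies the equivalence and both adjoints of the quotient
functor. It involves functors $\Q_A$ and $\Q^A$ modelled on constructions
of Powell \cite{Pow}.

The proof in \cite{DG} is the only one we know of in this generality.
It obtains full faithfulness by induction on $d$ from vanishing theorems
for extension groups, which rely on the Dold--Kan correspondence and on
spectral sequences. It obtains essential surjectivity by successive
reductions of matrices of morphisms, a duality argument, and a passage to
limits and colimits.

Several of our ingredients have antecedents. Section~\ref{s-Fd} repeats,
with proofs, two basic facts from \cite[\S\S7--8]{DG}. Additive characters
are used in this subject in \cite{DTV,DG,Ste}.
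Proposition~\ref{pr-gen} is close to the description of $\F_d$ by
linearized additive functors in \cite[\S8]{DG}, which also exploits
stability under shifts. The averaging in Proposition~\ref{pr-seq} is a
standard device of harmonic analysis on finite modules; see for instance
\cite{Lv}. The vector $v$ in Proposition~\ref{pr-proj} is a cross-effect
in the sense of Eilenberg and Mac Lane \cite{EML}. Finally, Crisp, Meir
and Onn \cite{CMO} obtain a related stratification, in characteristic
zero, for the representations of the automorphism group of a single
finite module.

\smallskip
\paragraph*{\textbf{Main results}}
We prove the complete statement in three steps.
\begin{enumerate}
\item The image $P^d_s$ of $k[\A(s,-)]$ in the product of the
linearizations of the quotients of $\A(s,-)$ of length at most $d$
represents evaluation at $s$ on $\F_d$ (Proposition~\ref{pr-gen}).
\item The kernel of $P^d_s\to P^{d-1}_s$ is a direct sum of functors
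$\Q^A$ with $A$ of length $d$ (Proposition~\ref{pr-seq}).
\item Each of these $\Q^A$ is a retract of some $P^d_s$, by an explicit
formula (Proposition~\ref{pr-proj}).
\end{enumerate}
Thus the $\Q^A$ are projective in $\F_d$, and the functors
$\Hom(\Q^A,-)$ give the equivalence. In \cite[\S11]{DG} this projectivity
is a consequence of the theorem; proving it first is what shortens the
argument. No result of \cite{DG} is assumed. The textbook facts that we
need are labelled (F1)--(F3) in the appendix.

\section{Representations of additive categories}\label{s-rep}

\paragraph*{\textbf{Generators}}
Put $H_s=\A(s,-)$. For $A$ in $\rep(\A)$ we identify an element
$\xi\in A(s)$ with the corresponding morphism $H_s\to A$, which has a
kernel $\ker\xi$ and an image $A_\xi$. We call $\xi$ a \emph{generator}
if $A_\xi=A$, and we write $\Gamma_A(s)$ for the set of generators in
$A(s)$. The group $G_A=\Aut(A)$ acts freely on $\Gamma_A(s)$. The map
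$\xi\mapsto\ker\xi$ identifies the orbits with the subobjects
$N\subset H_s$ such that $H_s/N\simeq A$.

Let $\ell(A)\in\mathbb N\cup\{\infty\}$ be the length of $A$. If it is
finite, then $A$ has a generator, because $\A$ has finite direct sums.
In that case the groups $A(t)$ have finite order invertible in $k$, and
$G_A$ is finite. The order of $G_A$ need not be invertible in $k$.

\smallskip
\paragraph*{\textbf{Linearization}}
Let $k[A]$ be the functor $t\mapsto k[A(t)]$ of $\F$. For $A$ of finite
length, set
\[
\Q^A=\bigcap_{0\ne B\subset A}\ker\bigl(k[A]\to k[A/B]\bigr),
\qquad
\Q_A=k[A]\Big/\sum_{B\subsetneq A}k[B].
\]
The group $G_A$ acts on both, and $\Q_A(s)=k[\Gamma_A(s)]$. For a
$k[G_A]$-module $M$, set\footnote{The definition of $\Q^{A,M}$ at the
start of \cite[\S5]{DG} has $\Q_A$ in place of $\Q^A$. This is a
misprint: the formula given here is the one used in the rest of that
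section.}
\[
\Q^{A,M}=(M\otimes\Q^A)^{G_A},\qquad \Q_{A,M}=(M\otimes\Q_A)_{G_A}.
\]
We identify left and right modules by the rule $mg=g^{-1}m$, so that
$\Q_{A,M}=M\otimes_{G_A}\Q_A$. The next lemma, also found in
\cite[\S5]{DG}, serves only to write $\Q^{A,M}$ in the same way.

\begin{lemm}\label{lm-norm}
The norm map $M\otimes_{G_A}\Q^A\to\Q^{A,M}$ is an isomorphism.
\end{lemm}

\begin{proof}
We may evaluate at an object $t$ and extend scalars to $\bar k$. It is
then enough to show that $\bar k\otimes\Q^A(t)$ is a free
$\bar k[G_A]$-module. By (F2), it is the space of functions on the set of
characters of $A(t)$ that are nontrivial on $B(t)$ for every nonzero
$B\subset A$. The action of $G_A$ on this set is free, since a character
fixed by $g$ is trivial on $B(t)$ for $B=\operatorname{Im}(g-1)$.
\end{proof}

\section{The subcategories $\F_d$}\label{s-Fd}

For $F$ in $\F$ and $x$ in $\A$, put $\tau_xF=F(x\oplus-)$. An element
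$u\in\A(x,t)$ acts on $F(x\oplus t)$ through the automorphism
$\left(\begin{smallmatrix}1&0\\u&1\end{smallmatrix}\right)$ of
$x\oplus t$. The coinvariants $\tb_xF(t)=F(x\oplus t)_{\A(x,t)}$ form a
quotient functor of $\tau_xF$. The inclusions $t\to x\oplus t$ induce a
morphism $F\to\tb_xF$, whose cokernel is denoted by $\db_xF$.

\begin{defi}[{\cite[\S8]{DG}}]
For $d\ge-1$, the full subcategory $\F_d$ of $\F$ consists of the
functors killed by all the composites $\db_{a_0}\cdots\db_{a_d}\tau_x$.
\end{defi}

\begin{lemm}\label{lm-stable}
The subcategory $\F_d$ is closed under subobjects, quotients,
extensions, direct sums, products and the functors $\tau_y$.
\end{lemm}

\begin{proof}
The map $F(t)\to F(x\oplus t)$ has a linear retraction natural in $F$,
and $\A(x,t)$ fixes its image pointwise. Hence
$\db_xF(t)=\bigl(F(x\oplus t)/F(t)\bigr)_{\A(x,t)}$, and (F1) shows that
$\db_x$ is exact and preserves sums and products. The same holds for
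$\tau_x$, and $\tau_x\tau_y\simeq\tau_{y\oplus x}$.
\end{proof}

\begin{lemm}\label{lm-lin}
For $B$ in $\rep(\A)$, we have $k[B]\in\F_d$ if and only if
$\ell(B)\le d$.
\end{lemm}

\begin{proof}
As $\tau_xk[B]$ is a nonempty direct sum of copies of $k[B]$, we may omit
$\tau_x$ when testing whether $k[B]\in\F_d$. The action of $u\in\A(x,t)$
on $B(x)\times B(t)$ is $(\xi,\beta)\mapsto(\xi,\beta+u_*\xi)$. Taking
orbits gives $\tb_xk[B]\simeq\bigoplus_{\xi\in B(x)}k[B/B_\xi]$, and so
\[
\db_xk[B]\simeq\bigoplus_{0\ne\xi\in B(x)}k[B/B_\xi].
\]
For $d\ge0$, therefore, $k[B]\in\F_d$ if and only if
$k[B/B_\xi]\in\F_{d-1}$ for all nonzero $\xi$. Likewise, $\ell(B)\le d$
if and only if $\ell(B/B_\xi)\le d-1$ for all nonzero $\xi$, because
every nonzero subobject contains such a $B_\xi$. The lemma follows by
induction from the case $d=-1$, where both conditions are false.
\end{proof}

\section{The functors $P^d_s$}

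\begin{nota}
Let $\N_d(s)$ be the set of subobjects $N\subset H_s$ with
$\ell(H_s/N)\le d$. We set
\[
P^d_s=\operatorname{Im}\Bigl(k[H_s]\to\prod_{N\in\N_d(s)}k[H_s/N]\Bigr).
\]
\end{nota}

\begin{prop}\label{pr-gen}
The functor $P^d_s$ is the largest quotient of $k[H_s]$ that lies in
$\F_d$. Consequently $\Hom(P^d_s,F)\simeq F(s)$ naturally in $F\in\F_d$,
and the $P^d_s$ form a family of projective generators of $\F_d$.
\end{prop}

\begin{proof}
Since $\F_d$ is closed under products and subobjects, $k[H_s]$ has a
largest quotient $k[H_s]/K$ in $\F_d$. By the Yoneda lemma, $K(t)$
consists of the elements $r=\sum\lambda_f[f]$ of $k[\A(s,t)]$ such that
$F(r):=\sum\lambda_fF(f)$ vanishes for all $F\in\F_d$. By
Lemma~\ref{lm-lin}, $K$ maps to zero in $P^d_s$. We must prove that
nothing else does.

First, \emph{$K(t)$ is an ideal of the group algebra of the additive
group $\A(s,t)$}. Indeed, for $h,f\in\A(s,t)$, the sum $h+f$ is the
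composite
\[
s\xrightarrow{\ \Delta\ }s\oplus s\xrightarrow{1\oplus f}s\oplus t
\xrightarrow{(h,1)}t,
\]
where $\Delta$ is the diagonal. So for $r=\sum\lambda_f[f]\in K(t)$ and
$F\in\F_d$ we have
\[
\sum\lambda_fF(h+f)=F(h,1)\circ(\tau_sF)(r)\circ F(\Delta)=0,
\]
because $\tau_sF\in\F_d$.

Now let $r\in k[\A(s,t)]$ lie outside $K(t)$. By (F2), some character
$\psi$ of $\A(s,t)$ kills $K(t)$ but not $r$. Each $g\in\A(y,t)$ gives a
character $\psi_g:f\mapsto\psi(gf)$ of $\A(s,y)$. It kills $K(y)$, as $K$
is a subfunctor. The groups
\[
N(y)=\{f\in\A(s,y)\mid\psi(gf)=1\text{ for all }g\in\A(y,t)\}
\]
form a subobject $N$ of $H_s$. Since $\psi_{g+g'}=\psi_g\psi_{g'}$, the
$\psi_g$ form a group of characters of $(H_s/N)(y)$. Their common kernel
is trivial, so they are \emph{all} the characters of this group. By (F2)
again, $K(y)$ maps to zero in $k[(H_s/N)(y)]$.

Thus $k[H_s/N]$ is a quotient of $k[H_s]/K$. It therefore lies in
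$\F_d$, and $N\in\N_d(s)$ by Lemma~\ref{lm-lin}. The character
$\psi=\psi_{1_t}$ factors through $(H_s/N)(t)$ and does not kill $r$.
Hence $r$ has nonzero image in $P^d_s(t)$.
\end{proof}

\begin{rema}
It follows that the largest quotient in $\F_d$ of an arbitrary functor
$F$ is obtained by dividing each $F(t)$ by the images of the maps $F(r)$,
where $s$ varies and $r\in k[\A(s,t)]$ has coefficient sum zero on every
coset of $N(t)$ for every $N\in\N_d(s)$. The lack of a simple description
of this quotient is noted in \cite[\S11]{DG}.
\end{rema}

\section{The functors $\Q^A$}

From now on $d\ge0$ is fixed. For $F\in\F_d$ and $w\in F(s)$, let
$\hat w:P^d_s\to F$ be the morphism given by Proposition~\ref{pr-gen}.
When $F=k[B]$ and $w=[\eta]$, we simply write $\hat\eta$.

\subsection{The fundamental exact sequence}

\begin{prop}\label{pr-seq}
Forgetting the coordinates $N$ with $\ell(H_s/N)=d$ gives an exact
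sequence
\begin{equation}\label{eq-seq}
0\to\bigoplus_{\ell(H_s/N)=d}\Q^{H_s/N}\to P^d_s\to P^{d-1}_s\to0,
\end{equation}
in which $\Q^{H_s/N}\subset k[H_s/N]$ is placed in the coordinate $N$,
with all other coordinates zero.
\end{prop}

\begin{proof}
The map $P^d_s\to P^{d-1}_s$ is onto; let $Z$ be its kernel. Suppose that
$\ell(H_s/N)=d$. The $N$-coordinate of an element of $Z$ maps to zero in
$k[H_s/N']$ for every $N'\supsetneq N$, so it lies in $\Q^{H_s/N}$.

Conversely, let $w\in\Q^{H_s/N}(t)$. Replacing each coset of $N(t)$ by
the average of its elements, lift $w$ to an element $r\in k[H_s(t)]$
invariant under translation by $N(t)$. Let $N'\in\N_d(s)$ be different
from $N$. Comparing lengths shows that $N'\not\subset N$, so $w$ maps to
zero in $k[H_s/(N+N')](t)$. This last space is the space of
$N(t)$-coinvariants of $k[H_s/N'](t)$. The image of $r$ in $k[H_s/N'](t)$
is thus an invariant vector that vanishes in the coinvariants, and it is
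zero by (F1). Hence the image of $r$ in $P^d_s(t)$ has coordinate $w$ at
$N$ and $0$ elsewhere.

We have shown that
$\bigoplus_N\Q^{H_s/N}(t)\subset Z(t)\subset\prod_N\Q^{H_s/N}(t)$. As
$Z(t)$ is finite-dimensional, only finitely many terms are nonzero, and
the three spaces coincide.
\end{proof}

If $\ell(A)=d$, a generator $\xi\in\Gamma_A(s)$ identifies $A$ with
$H_s/\ker\xi$, so \eqref{eq-seq} provides a monomorphism
\[
j_\xi:\Q^A\to P^d_s.
\]
For $\varphi$ in the set $\Iso(A,B)$ of isomorphisms from $A$ to $B$, let
$\varphi_*:\Q^A\to k[B]$ be the restriction of $k[\varphi]$.

\begin{coro}\label{cor-orth}
Let $\ell(B)\le d=\ell(A)$, $\xi\in\Gamma_A(s)$ and $\eta\in B(s)$. Then
\begin{equation}\label{eq-orth}
\hat\eta\circ j_\xi=
\begin{cases}
\varphi_*&\text{if $\eta=\varphi\xi$ with $\varphi\in\Iso(A,B)$,}\\
0&\text{if there is no such $\varphi$.}
\end{cases}
\end{equation}
\end{coro}

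\begin{proof}
The morphism $\hat\eta$ is the projection on the coordinate $\ker\eta$,
followed by the embedding $k[H_s/\ker\eta]\to k[B]$. So the composite is
zero unless $\ker\eta=\ker\xi$. When the kernels agree, $\eta=\varphi\xi$
for a unique monomorphism $\varphi:A\to B$, and the composite is the
restriction of $k[\varphi]$. This $\varphi$ is invertible because
$\ell(B)\le\ell(A)$.
\end{proof}

\subsection{Projectivity and morphisms}

\begin{prop}\label{pr-proj}
Let $A$ be an object of length $d$ of $\rep(\A)$.
\begin{enumerate}
\item The functor $\Q^A$ is a retract of $P^d_s$ for some $s$.
\item If $\ell(B)\le d$, the morphisms $\varphi_*$, for
$\varphi\in\Iso(A,B)$, form a basis of $\Hom(\Q^A,k[B])$.
\end{enumerate}
\end{prop}

\begin{proof}
Taking a finite direct sum of objects, choose $x$ at which no composition
factor of $A$ vanishes. Then no nonzero subquotient of $A$ vanishes at
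$x$. List the nonzero elements $b_1,\dots,b_n$ of $A(x)$, put
$s=x^{\oplus n}$, and consider
\[
\xi=(b_1,\dots,b_n)\in A(s),\qquad
v=\bigotimes_{i=1}^n\bigl([b_i]-[0]\bigr)\in k[A(x)]^{\otimes n}=k[A(s)].
\]
(If $d=0$, then $s=0$ and $v=[0]$.) The element $\xi$ is a generator,
since $A/A_\xi$ vanishes at $x$. The vector $v$ lies in $\Q^A(s)$, since
every nonzero subobject of $A$ contains some $b_i$. Expanding the product
gives
\begin{equation}\label{eq-v}
v=[\xi]+\sum\pm[\eta],
\qquad\text{where each $\eta$ has a zero coordinate.}
\end{equation}
On the other hand, $\varphi\xi$ has no zero coordinate when $\varphi$ is
an isomorphism. By \eqref{eq-orth}, only the first term of \eqref{eq-v}
contributes to $\hat v\circ j_\xi$. Hence $\hat v:P^d_s\to\Q^A$ is a
retraction of $j_\xi$, which proves (1).

Every morphism $\Q^A\to k[B]$ now extends along $j_\xi$ to $P^d_s$. It is
therefore a linear combination of the $\hat\eta\circ j_\xi$ with
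$\eta\in B(s)$, and so of the $\varphi_*$. These are linearly independent:
by \eqref{eq-v}, the coefficient of $[\varphi'\xi]$ in $\varphi_*(v)$ is
$1$ if $\varphi'=\varphi$ and $0$ for every other $\varphi'\in\Iso(A,B)$.
\end{proof}

\section{Structure theorem}

\subsection{The functors $S_d$, $C_d$ and $E$}

\begin{nota}
Let $\LL_d$ be a set of representatives for the objects of length $d$ of
$\rep(\A)$ up to isomorphism, and put $\M_d=\prod_{A\in\LL_d}k[G_A]\Md$.
As in \cite[\S9.1]{DG}, define $S_d,C_d:\M_d\to\F_d$ by
\[
S_d\bigl((M_A)\bigr)=\prod_{A\in\LL_d}\Q_{A,M_A},\qquad
C_d\bigl((M_A)\bigr)=\bigoplus_{A\in\LL_d}\Q^{A,M_A}.
\]
Their values lie in $\F_d$ by Lemmas~\ref{lm-stable} and~\ref{lm-lin}. In
the other direction, put $E_A(F)=\Hom(\Q^A,F)$, with $G_A$ acting by
precomposition, and
\[
E=(E_A)_{A\in\LL_d}:\F_d\to\M_d.
\]
\end{nota}

\begin{prop}\label{pr-E}
\leavevmode
\begin{enumerate}
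\item The functor $E$ is exact and preserves direct sums and products.
\item For $F\in\F_d$, we have $E(F)=0$ if and only if $F\in\F_{d-1}$.
\item The functor $C_d$ is left adjoint to $E$, and the unit
$\Id\to EC_d$ is invertible.
\item The functor $S_d$ is right adjoint to $E$, and $ES_d\simeq\Id$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Proposition~\ref{pr-proj}(1), each $E_A$, viewed as a functor to
vector spaces, is a retract of an evaluation functor.

(2) By Proposition~\ref{pr-proj}(2), $E$ kills $k[B]$ whenever
$\ell(B)<d$. By (1) it then kills the $P^{d-1}_s$, which embed in
products of such functors. As the $P^{d-1}_s$ generate $\F_{d-1}$, it
kills all of $\F_{d-1}$. Conversely, if $E(F)=0$, then \eqref{eq-seq}
shows that every morphism $P^d_s\to F$ factors through $P^{d-1}_s$. So
$F$ is a quotient of a direct sum of objects of $\F_{d-1}$.

Before proving (3) and (4), we note that for $A,B\in\LL_d$ both arrows in
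\begin{equation}\label{eq-EQ}
E_A(\Q^B)\longrightarrow E_A(k[B])=k[\Iso(A,B)]\longrightarrow E_A(\Q_B)
\end{equation}
are bijective. For the first, each $\varphi_*$ takes values in $\Q^B$.
For the second, the kernel of $k[B]\to\Q_B$ lies in $\F_{d-1}$. By (1),
$E_A$ commutes with $M\otimes_{G_B}-$ for every $k[G_B]$-module $M$.
Therefore
\begin{equation}\label{eq-EM}
E_A(M\otimes_{G_B}\Q^B)\simeq E_A(M\otimes_{G_B}\Q_B)\simeq
\begin{cases}M&\text{if $A=B$,}\\0&\text{if $A\ne B$.}\end{cases}
\end{equation}
For $A=B$, the element $m\in M$ corresponds to $w\mapsto m\otimes w$ in
the first space and to $w\mapsto m\otimes\bar w$ in the second, where the
bar denotes the projection $k[A]\to\Q_A$.

(3) By Lemma~\ref{lm-norm},
$C_d((M_A))\simeq\bigoplus_AM_A\otimes_{G_A}\Q^A$. The adjunction is thus
the usual one between tensor product and $\Hom$. Its unit is invertible
by \eqref{eq-EM} and (1).

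(4) The isomorphism $ES_d\simeq\Id$ also follows from \eqref{eq-EM} and
(1). For the adjunction, it suffices to prove that the natural map
\[
\theta:\Hom(F,\Q_{A,M})\to\Hom_{G_A}(E_A(F),M)
\]
induced by $E_A$ and \eqref{eq-EM} is bijective for every $A\in\LL_d$,
every $M$ and every $F\in\F_d$. As functors of $F$, both sides send sums
to products and cokernels to kernels. We may therefore take $F=P^d_s$.

Let $\xi_1,\dots,\xi_p$ represent the $G_A$-orbits in $\Gamma_A(s)$. The
source of $\theta$ is
\[
\Q_{A,M}(s)=M\otimes_{G_A}k[\Gamma_A(s)]
=\bigoplus_{i=1}^pM\otimes[\xi_i].
\]
The summands of \eqref{eq-seq} with $H_s/N\simeq A$ are the images of
$j_{\xi_1},\dots,j_{\xi_p}$. So by (1), (2) and \eqref{eq-EQ}, the module
$E_A(P^d_s)$ is free over $k[G_A]$ with basis
$j_{\xi_1},\dots,j_{\xi_p}$. The morphism $P^d_s\to\Q_{A,M}$ attached to
$m\otimes[\xi_i]$ is $\hat\xi_i$ followed by $w\mapsto m\otimes\bar w$.
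By \eqref{eq-orth}, its image under $\theta$ sends $j_{\xi_i}$ to $m$ and
the other basis elements to $0$. Thus $\theta$ is identified with the
identity of $M^p$.
\end{proof}

\subsection{The categories $\F_d/\F_{d-1}$}

Let $\pi_d:\F_d\to\F_d/\F_{d-1}$ be the quotient functor.

\begin{theo}[Djament--Gaujal]\label{th-main}
For every $d\ge0$, the functor
\[
\Phi_d=\pi_dS_d:\prod_{A\in\LL_d}k[\Aut(A)]\Md\longrightarrow\F_d/\F_{d-1}
\]
is an equivalence. The functor $S_d\Phi_d^{-1}$ is right adjoint to
$\pi_d$, and the functor $C_d\Phi_d^{-1}$ is left adjoint to $\pi_d$.
\end{theo}

\begin{proof}
We use the four assertions of Proposition~\ref{pr-E}. By (1), (2) and
(F3), we can write $E=\bar E\pi_d$. By (3), $\bar E\pi_dC_d\simeq\Id$.
Since the unit is invertible, the triangle identity shows that $E$ turns
the counit $C_dE(F)\to F$ into an isomorphism. By (1) and (2), the kernel
and cokernel of the counit lie in $\F_{d-1}$. Hence
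$\pi_dC_d\bar E\pi_d\simeq\pi_d$, and $\pi_dC_d\bar E\simeq\Id$ by (F3).
So $\bar E$ is an equivalence.

By (4), $\bar E\Phi_d=ES_d\simeq\Id$, so $\Phi_d$ is a quasi-inverse of
$\bar E$. Finally $\pi_d\simeq\Phi_dE$, and the left and right adjoints of
$E$ are $C_d$ and $S_d$.
\end{proof}

\appendix

\section{Reminders on abelian groups and quotient categories}

Let $V$ be a finite abelian group whose order is invertible in $k$.

\begin{itemize}
\item[(F1)] For every $k[V]$-module $W$, the canonical map $W^V\to W_V$
is bijective, with inverse given by averaging. In particular
$W\mapsto W_V$ is exact and preserves sums and products.

\item[(F2)] A \emph{character} of $V$ is a homomorphism
$V\to\bar k^\times$, which we extend linearly to the group algebra.
Evaluation identifies $\bar k[V]$, naturally in $V$, with the algebra of
$\bar k$-valued functions on the set of characters. Consequently, an
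element of $k[V]$ belongs to a given ideal as soon as it is killed by all
the characters that kill this ideal. A group of characters of $V$ whose
common kernel in $V$ is trivial contains every character.
\end{itemize}

Let $\mathcal E$ be a Grothendieck category, and let $\mathcal E'$ be a
full subcategory closed under subobjects, quotients and extensions.

\begin{itemize}
\item[(F3)] The quotient functor $\pi:\mathcal E\to\mathcal E/\mathcal E'$
of \cite[chap.~III, \S1]{Gab} is the localization at the morphisms whose
kernel and cokernel lie in $\mathcal E'$. In particular, an exact functor
that vanishes on $\mathcal E'$ factors through $\pi$, and two functors
$T,T'$ on $\mathcal E/\mathcal E'$ with $T\pi\simeq T'\pi$ are isomorphic.
\end{itemize}

\end{document}
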